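\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{Girth seven is the threshold for induced clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhn and Osthus, following Shi, asked whether minimum degree $d$ and large girth force an induced subdivision of $K_{d+1}$. Gir\~ao and Hunter, and Kuang and Wang, recently showed that they do, once the girth is in the millions.

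We determine the optimal girth for all large $d$. Every graph of minimum degree $d$ and girth at least $7$ contains an induced subdivision of $K_{d+1}$, whereas there are $d$-regular graphs of girth $6$ in which every induced clique subdivision has order $O(d^{3/4})$. The first statement also improves the bound of $15$, due to K\"uhn and Osthus, for subdivisions which need not be induced.
\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$ arises by replacing the edges of $H$ with internally disjoint paths. The original vertices of $H$ are its \emph{branch vertices}. Mader~\cite{M67} discovered that large average degree forces a subdivision of any given clique. Bollob\'as and Thomason~\cite{BT}, and Koml\'os and Szemer\'edi~\cite{KS}, proved that the average degree needed for $K_h$ has order $h^2$.

Much less is needed if there are no short cycles. A $d$-regular graph cannot contain a subdivision of $K_{d+2}$, and Mader~\cite{M98} proved that minimum degree $d$ does force a subdivision of $K_{d+1}$ when the girth is large in terms of $d$. He asked whether girth $5$ is enough~\cite{M99}. K\"uhn and Osthus showed that girth $27$ suffices for all $d$~\cite{KO06}, and that girth $15$ suffices for large $d$~\cite{KO02}. Subdivisions of cliques of order $\Omega(d)$ were found in $C_6$-free graphs by Balogh, Liu and Sharifzadeh~\cite{BLS}, and in $C_4$-free graphs by Liu and Montgomery~\cite{LM}.

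The study of \emph{induced} subdivisions in sparse graphs also goes back to K\"uhn and Osthus~\cite{KO04}. Hunter, Milojevi\'c, Morawski and Sudakov~\cite{HMMS} recently obtained nearly tight bounds. In particular, they proved that for $k\ge3$, average degree $O_k(h\log^5h)$ forces an induced subdivision of $K_h$ in a $C_{2k}$-free graph. The exact form of the problem, posed in~\cite{KO06} and attributed there to Shi, asks for an induced version of Mader's theorem. Gir\~ao and Hunter~\cite{GH} proved such a version for $d\ge10^8$ and girth at least $10^8$, and Kuang and Wang~\cite{KW} for all $d\ge3$ and girth at least $8\cdot10^6$. This leaves the following question.

\begin{quote}
\emph{What is the smallest girth for which minimum degree $d$ guarantees an induced subdivision of $K_{d+1}$?}
\end{quote}

We show that for every large $d$ the answer is seven.

\begin{theorem}\label{thm:main}
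There is $d_0$ such that for all $d\ge d_0$, every graph with minimum degree at least $d$ and girth at least $7$ contains an induced subdivision of $K_{d+1}$.
\end{theorem}

\begin{theorem}\label{thm:six}
For every sufficiently large $d$ there is a $d$-regular graph of girth $6$ with no induced subdivision of $K_h$, where $h=\lceil10d^{3/4}\rceil$.
\end{theorem}

Thus neither the degree nor the girth in Theorem~\ref{thm:main} can be lowered. The theorem also gives an induced form of Haj\'os' conjecture: for large $r$, every graph with girth at least $7$ and chromatic number $r$ contains an induced subdivision of $K_r$.

Let us explain why this girth is critical. A graph of girth at least $7$ and degree $d$ may have only $O(d^3)$ vertices. A subdivision of $K_{d+1}$ in it has $\Omega(d^2)$ vertices, whose degrees sum to $\Omega(d^3)$. So there is no room to build the paths one at a time by an arbitrary greedy rule, discarding their neighbourhoods as we go. Moreover, a branch vertex of degree $d$ must use every one of its neighbours, even those which have huge degree or lie behind a small cut.

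\medskip\noindent\textbf{Notation.}
Throughout, $d$ is sufficiently large and $\theta=10^{-7}$. Implicit constants are absolute unless we say otherwise. We write $B_i(v)$ for the ball of radius $i$ around $v$, and $N[v]=B_1(v)$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{load} of a random vertex set $Q$ is the function $f(z)=\Pr[z\in Q]$. We put
\[
f(Y)=\sum_{z\in Y}f(z)\qquad\text{and}\qquad\langle f,g\rangle=\sum_uf(u)\,g(N[u]).
\]
Independent random sets with loads $f$ and $g$ touch with probability at most $\langle f,g\rangle$.

Let $\vol(X)$ be the sum of the degrees in $X$, let $\pi(v)=\deg(v)/\vol(V)$, and let $P$ be the transition matrix of the simple random walk. A \emph{stationary walk} is a simple random walk started from $\pi$; its law is invariant under reversal.

In a graph of girth at least $7$, two vertices are joined by at most one path of length at most $3$. In particular,
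\begin{equation}\label{eq:girth}
\text{for $i\in\{1,2\}$, a vertex outside $B_{i-1}(z)$ has at most one neighbour in $B_i(z)$.}
\end{equation}

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:irregular} treats graphs with many edges at vertices of large degree, and Section~\ref{sec:regular} treats the remaining graphs. The two theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:remarks} lists some open problems.

\section{Proof outline}\label{sec:outline}

As in~\cite{GH,HMMS}, we separate a highly irregular case from a nearly-regular one.

\medskip\noindent\textbf{The highly irregular case:}
If vertices of degree $Kd$, with $K$ large, carry a proportion $K^{-0.001}$ of the edges, we use them as branch vertices. There is then room to spare, and the Local Lemma finds the paths. We cannot delete the high-degree vertices which remain after this step, since almost every vertex may need one of them to reach degree $d$.

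\medskip\noindent\textbf{The branch vertices:}
Otherwise we take a typical edge $xy$, together with $d-1$ randomly chosen neighbours of $x$ and $y$. By the girth condition, these $d+1$ vertices and their neighbours induce a tree. It remains to join the leaves of this tree in pairs. The tree may dominate a constant proportion of the graph. However, we use two centres and only some of their neighbours, so a typical vertex avoids domination with probability bounded away from zero.

\medskip\noindent\textbf{Links:}
We need a well-spread random path for \emph{every} pair of leaves, and it must meet only $O(1)$ vertices at risk of being dominated. We show that all but a proportion $1/\lambda$ of the short walks in the graph have a detour which is spread over about $d^3/\lambda$ vertices. For this we run a Markov chain along the supposed exceptions. If its entropy stalls, trajectories from neighbouring states meet after boundedly many steps. If not, they soon reach a scale at which sublinear expansion can join them at negligible cost.

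\medskip\noindent\textbf{Choosing the paths:}
The random paths can be ordered so that each touches $O(1)$ earlier ones in expectation. The constant is too large for the Local Lemma. But the girth makes these conflicts locally sparse, and a reweighted random greedy process then handles any constant.

\section{Highly irregular graphs}\label{sec:irregular}

In this section we prove the following reduction.

\begin{proposition}\label{prop:reduce}
Every graph with minimum degree at least $d$, girth at least $7$ and no induced subdivision of $K_{d+1}$ has an induced subgraph $G$ in which
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\delta(G)\ge d/4$ and $\Delta(G)\le d^{200}$;
\item $\pi(\{v:\deg v<d\})\le10^{-3}$;
\item $\pi(\{v:\deg v\ge Kd\})=O(K^{-\gamma})$ for all $K\ge1$, where $\gamma=10^{-3}$.
\end{enumerate}
\end{proposition}

\subsection{Vertices of huge degree}

We use the theorem of~\cite{BT,KS} that average degree $10^4h^2$ forces a subdivision of $K_h$. The first lemma is a version of a sampling argument used in~\cite{KO04,GH,HMMS}.

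\begin{lemma}\label{lem:short}
Let $G$ be $d$-degenerate with no induced subdivision of $K_{d+1}$, and let $D\subseteq V(G)$. Consider a family of internally disjoint induced paths of length between $2$ and $6$, with ends in $D$ and interiors outside $D$, no two having the same pair of ends. Then the family has at most $d^{10}|D|$ members.
\end{lemma}

In particular, if $G$ has girth at least $7$, then at most $d^{10}|D|$ vertices outside $D$ have two neighbours in $D$.

\begin{proof}
Suppose not. Orient $G$ with out-degrees at most $d$, and sample each vertex with probability $1/d$. A path \emph{survives} if all its vertices are sampled and no other out-neighbour of these vertices is. This has probability $\Omega(d^{-7})$. So for some outcome, the end pairs of the surviving paths form a graph on $D$ of average degree $\Omega(d^3)$, which contains a subdivision of $K_{d+1}$. The corresponding paths form a subdivision in $G$. It is induced: if $u\to v$ is an edge between two of its vertices, then $v$ lies on every surviving path through $u$, and these paths are induced.
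\end{proof}

The greedy assignment at the end of the next proof is a known device; see for example~\cite{OOW}.

\begin{lemma}\label{lem:huge}
Let $G$ be an $n$-vertex $d$-degenerate graph with minimum degree at least $d$, girth at least $7$ and no induced subdivision of $K_{d+1}$. Then at most $10^{-5}n$ edges meet the set $D$ of vertices of degree at least $d^{200}$.
\end{lemma}

\begin{proof}
Let $Z_1$ be the set of vertices of degree at least $d^{30}$, and let $Z$ consist of $Z_1$ and the vertices with two neighbours in $Z_1$. Then $|Z_1|\le2n/d^{29}$, so $|Z|\le3n/d^{19}$ by Lemma~\ref{lem:short}. Delete $Z$, and then repeatedly delete vertices with fewer than $d/4$ remaining neighbours. Let $R$ be the set deleted in the second phase, and let $G_1$ be what is left.

Each vertex of $R$ has more than $3d/4$ neighbours deleted before it, and $e(R)\le d|R|/4$. Hence $e(R,Z)\ge d|R|/2$. By Lemma~\ref{lem:short} and degeneracy, $e(R,Z)\le|R|+d(d^{10}+1)|Z|$. It follows that $|Z\cup R|\le n/d^8$, so this set spans $o(n)$ edges.

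Suppose that the lemma fails. Each vertex of $G_1$ has at most one neighbour in $D$, so $\Omega(n)$ of them have exactly one. These start $\Omega(d^2n)$ paths $azv$ in $G_1$. Let $D'$ be a uniformly random subset of $D$. Call $azv$ \emph{clean} if $a$ has a neighbour in $D'$, while $z$ and $v$ have none. By the girth condition this has probability at least $1/8$, so we may fix $D'$ with $\Omega(d^2n)$ clean paths. A vertex ends at most $d^{60}$ of them, so at least $n/d^{59}$ vertices $v$ end at least $d^{1.9}$.

For such $v$, different clean paths lead to different vertices of $D'$. By the Moore bound, any $m$ vertices span average degree $O(m^{1/3})$, and so include an independent set of size $\Omega(m^{2/3})$. Thus we can choose $d+1$ clean paths ending at $v$ which lead to an independent set $D_v\subseteq D'$. Their union is an induced tree $T_v$ with at most $2d+3$ vertices, and it sends exactly $d+1$ edges to $D'$, one from each leaf. Each tree touches fewer than $d^{92}$ of the trees. Hence we can select $n/d^{151}>d^{10}|D|$ of them which pairwise do not touch.

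Go through the selected trees in turn. Assign to $T_v$ a pair in $D_v$ which has not been assigned before, together with the induced path joining this pair through $T_v$. By Lemma~\ref{lem:short}, we get stuck at some $v$. Then all pairs in $D_v$ have been assigned, and their paths form an induced subdivision of $K_{d+1}$.
\end{proof}

\subsection{Links from sublinear expansion}

\begin{definition}
Let $\mu,\mu'$ be probability measures on $V(G)$. A \emph{link} between them with \emph{error} $\varepsilon$ is a random triple $(w,w',R)$, where $w$ and $w'$ have laws $\mu$ and $\mu'$, and with probability at least $1-\varepsilon$ the vertex set $R$ is connected and contains $w$ and $w'$. Its load is the load of $R$.
\end{definition}

Links from $\mu$ to $\mu'$ and from $\mu'$ to $\mu''$ can be composed, by sampling them independently given a common middle vertex and taking the union. Errors and loads add. The partition in the next lemma is a variant of the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS}.

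\begin{lemma}\label{lem:transport}
Let $G$ have no isolated vertices, and let $V_0\subseteq V(G)$, $0<\varepsilon<1$ and $r>0$. There is a partition of $V_0$, with at most $\varepsilon\vol(V)$ edges between different parts, which has the following property. Let $U$ be a part, and let $\mu$ be a probability measure on $U$ with $\mu\le\deg/r$. Then there is a link inside $U$ between $\mu$ and $\pi_U=\deg/\vol(U)$, with error $\varepsilon$, in which the load of $R\setminus\{w\}$ is at most $\sum_{j\ge0}g_j$. Here $g_j$ is supported on $U$ and
\[
g_j\le O(\varepsilon^{-2})\,2^{\theta j}\,\nu_jP,
\]
for a measure $\nu_j$ on $U$ of mass at most $1$ with $\nu_j\le\deg/(2^jr)$.
\end{lemma}

Since $\deg$ is invariant under $P$, we also have $\nu_jP\le\deg/(2^jr)$.

\begin{proof}
Put $r_0=\varepsilon r/2$ and $\phi(m)=\varepsilon(1-2^{-\theta})(m/r_0)^{-\theta}$. Start with the single part $V_0$. Whenever a part $U$ has a subset $X$ with
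\[
r_0\le\vol X\le\tfrac12\vol U\qquad\text{and}\qquad e(X,U\setminus X)<\phi(\vol X)\vol X,
\]
split off $X$ and charge $\phi(\vol X)\deg v$ to each $v\in X$. The volumes of successive sets which charge $v$ at least halve, and are at least $r_0$. So the total charge to $v$ is at most $\varepsilon\deg v$, which bounds the number of crossing edges.

Fix a final part $U$ and $M\le\vol U$. Let $\nu\le2\deg/M$ be a measure on $U$ of mass at most $1$. Consider the network on $G[U]$ in which $v$ supplies $\nu(v)$ and can absorb $\deg(v)/M$, and each edge has capacity $1/(M\phi(M))$. By the max-flow min-cut theorem, the mass which cannot be absorbed is
\[
\max_{X\subseteq U}\Big(\nu(X)-\frac{\vol X}{M}-\frac{e(X,U\setminus X)}{M\phi(M)}\Big).
\]
Only sets with $\vol X<M$ matter. For these, the first two terms sum to at most $m/M$, where $m=\min(\vol X,\vol(U\setminus X))$. If $m\ge r_0$, the last term cancels this. So at most $r_0/M$ is lost.

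Choose a maximum flow with the smallest total flow on edges. Every vertex with positive out-flow absorbs as much as it can, as otherwise a flow path could be shortened. These vertices therefore form a set $X$ with $\vol X\le M$. The flow entering a vertex $z$ is at most $|N(z)\cap X|/(M\phi(M))=(\nu'P)(z)/\phi(M)$, where $\nu'=1_X\deg/M$.

Note that $\vol U\ge r$. Choose $M_0\in(r/2,r]$ such that $\vol U/M_0$ is a power of two. Starting from $\mu$, apply the above successively with $M=2M_0,4M_0,\dots,\vol U$, and let a random particle follow the flow paths. The total loss is at most $r_0/M_0\le\varepsilon$, and the surviving mass is dominated by $\pi_U$. Assign final positions to the lost mass so as to complete this measure to $\pi_U$. The stage $M=2^{j+1}M_0$ gives $g_j$.
\end{proof}

\subsection{Unbalanced bipartite subgraphs}

The asymmetric Local Lemma (see~\cite{MR}) has the following consequence. If $Q_1,\dots,Q_m$ are independent random sets and $\sum_{j\ne i}\Pr[Q_i\text{ touches }Q_j]\le1/8$ for all $i$, then with positive probability no two of them touch.

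\begin{lemma}\label{lem:tail}
There is an absolute constant $K_*$ with the following property. Let $G$ be an $n$-vertex $d$-degenerate graph with girth at least $7$ and no induced subdivision of $K_{d+1}$. For $K_*\le K\le d^{199}$, the set $D_0$ of vertices with degree in $[Kd,2Kd)$ satisfies $\vol D_0\le K^{-\gamma}dn$.
\end{lemma}

\begin{proof}
Suppose not. We have $|D_0|\le2n/K$. Let $X_0$ be the set of vertices of degree at most $K^{2\gamma}d$. By degeneracy, its complement spans at most $2K^{-2\gamma}dn$ edges, and the vertices of $D_0$ with more than $K^{2\gamma}d$ neighbours in $D_0$ have volume at most $8K^{-2\gamma}dn$. Discard the latter vertices, and consider the bipartite graph between $X_0$ and the rest of $D_0$. Repeatedly deleting vertices of low degree leaves a non-empty subgraph $J$, with sides $X\subseteq X_0$ and $D\subseteq D_0$, in which the minimum degrees on these sides are at least
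\[
\delta_X=K^{-2\gamma}d\ge d^{0.6}\qquad\text{and}\qquad\delta_D=K^{1-2\gamma}d.
\]
From now on, walks and volumes refer to $J$, while neighbourhoods and touching refer to $G[V(J)]$. Our choices ensure that $\vol N[z]\le K^{1.01}d^2$ for all $z$.

Apply Lemma~\ref{lem:transport} to $J$, with $V_0=V(J)$, $\varepsilon=10^{-3}$ and $r=K^{1.9}d^4$. A random walk $bz_1z_2z_3$ from $b\in D$ \emph{succeeds} if it is a path inside one part. If $b$ is chosen proportionally to its degree, this fails with probability at most $6\varepsilon+o(1)$. So there is a part $U$ in which the vertices $b\in D$ with success probability at least $1/2$ have volume at least $\vol(U)/3$.

For these $b$, condition the walk on success, and let $\mu_b$ be the law of $z_3$. By the girth condition, $\mu_b\le2/(\delta_D^2\delta_X)\le\deg/r$ on its support. Hence $\vol U\ge r$, and there are at least $r/(6Kd)\ge d^3$ such vertices $b$. Choose an independent set $W$ of $d+1$ of them.

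For each pair $b,b'\in W$, independently, link $\mu_b$ to $\mu_{b'}$ through $\pi_U$. Add the \emph{stems} $\{z_1,z_2\}$ which lead from $b$ and from $b'$ to the ends of the link, and call the resulting set a \emph{route}. Put $\xi=K^{-0.89}d^{-2}$. The load of a link is at most a sum of functions $g_j$ with $\|g_j\|_1=O(2^{\theta j})$ and $g_j(N[z])=O(2^{(\theta-1)j}\xi)$ for all $z$. So a link touches any fixed vertex with probability $O(\xi)$. Two links touch with probability
\[
O\Big(\xi\sum_{j,l\ge0}2^{\theta j+\theta l-\max(j,l)}\Big)=O(\xi).
\]

A stem at $b$ touches $z\ne b$ only if $z_1\in N[z]$ or $bz_1z_2z$ is a path. This has probability $O(1/\delta_D)$, and probability $O(1/(\delta_D\delta_X))=O(\xi)$ if $z\notin B_2(b)$. By~\eqref{eq:girth}, a stem at another vertex of $W$ meets $B_2(b)$ with probability $O(1/\delta_X)$, and it contains $b$ with probability $O(\xi)$. Thus two stems touch with probability $O(\xi)$ if they are at different vertices, and $O(1/\delta_D)$ otherwise.

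It follows that, with probability at least $1/2$, the route for $b,b'$ joins these vertices and does not touch the rest of $W$. Condition each route on this event. The probabilities that a given route touches the other routes then sum to $O(d^2\xi+d/\delta_D)\le1/8$. By the Local Lemma we can choose routes which pairwise do not touch. Shortest paths through them form an induced subdivision of $K_{d+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Pass to a minimal induced subgraph of minimum degree at least $d$. It is $d$-degenerate; say it has $n$ vertices. Delete the vertices of degree at least $d^{200}$, and then repeatedly delete vertices with fewer than $d/4$ remaining neighbours. Suppose that $m$ edges are deleted in total, and $\ell$ vertices in the second phase. By Lemma~\ref{lem:huge}, $3d\ell/4\le m\le10^{-5}n+d\ell/4$, so $m\le1.5\cdot10^{-5}n$. The remaining graph therefore satisfies (P1) and (P2). Applying Lemma~\ref{lem:tail} to it and summing over dyadic ranges gives (P3).
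\end{proof}

\section{Nearly-regular graphs}\label{sec:regular}

Our goal is now the following.

\begin{proposition}\label{prop:regular}
Every graph $G$ of girth at least $7$ which satisfies \textup{(P1)--(P3)} contains an induced subdivision of $K_{d+1}$.
\end{proposition}

Fix such a graph $G$. By (P3), there is an absolute constant $\kappa$ such that $\pi(\{v:\deg v>\kappa d\})\le10^{-3}$. We call a vertex \emph{small} if its degree is at most $\kappa d$.

\subsection{Three consequences of the girth}

\begin{lemma}\label{lem:walk}
For all vertices $v,z$, all $i\in\{0,1,2\}$ and all $t\ge6$, we have $P^t(v,B_i(z))=O(d^{i-3})$.
\end{lemma}

\begin{proof}
It suffices to treat $t=6$. Call a step \emph{inward} if it starts in $B_3(z)$ and decreases the distance to $z$. Given the past, a step is inward with probability at most $4/d$. Every other step from $B_2(z)$ increases the distance. So a walk of length $6$ which ends in $B_i(z)$ makes at least $3-i$ inward steps, whether or not it visits a vertex outside $B_2(z)$.
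\end{proof}

For $f\ge0$, let
\[
\|f\|_*=\int_0^\infty|\{z:f(z)>t\}|^{2/3}\,dt.
\]
This is a Lorentz norm, so it is monotone and subadditive. Splitting the integral at $\|f\|_2^2/\|f\|_1$ and using Markov's inequality gives
\begin{equation}\label{eq:interp}
\|f\|_*\le6\|f\|_1^{1/3}\|f\|_2^{2/3}\le6\|f\|_1^{2/3}\|f\|_\infty^{1/3}.
\end{equation}
The next lemma is a weighted form of a bound of de Caen and Sz\'ekely~\cite{CS}.

\begin{lemma}\label{lem:incidence}
For $f,g\ge0$ we have $\langle f,g\rangle=O\big(\|f\|_*\|g\|_*+\|f\|_1\|g\|_\infty+\|f\|_\infty\|g\|_1\big)$.
\end{lemma}

\begin{proof}
Given vertex sets $X$ and $Y$, form the bipartite graph of adjacent pairs between disjoint copies of them, and let it have $e$ edges. It has a subgraph with degrees at least $e/(2|X|)$ in $X$ and at least $e/(2|Y|)$ in $Y$. If $e\ge4\max(|X|,|Y|)$, counting paths of length $3$ from a vertex of $X$ gives $e^3\le32|X|^2|Y|^2$. Hence $\langle1_X,1_Y\rangle=O((|X||Y|)^{2/3}+|X|+|Y|)$. Now integrate over the level sets of $f$ and $g$.
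\end{proof}

\begin{lemma}\label{lem:few}
Suppose that $h\ge0$ satisfies $\|h\|_1=O(1)$, $\|h\|_\infty\le d^{-1.98}$ and $h(N[z])\le d^{-0.98}$ for all $z$. Then at most $d^{0.1}$ small vertices $a$ have $h(B_2(a))\ge d^{-0.02}$.
\end{lemma}

\begin{proof}
Otherwise take $m=\lceil d^{0.1}\rceil$ such vertices, and let $Y$ be the union of their closed neighbourhoods. Then $|Y|=O(md)$, and at most $m^2$ vertices lie in two of these neighbourhoods. Lemma~\ref{lem:incidence} and~\eqref{eq:interp} give the contradiction
\[
d^{0.08}\le\sum_ah(B_2(a))\le\langle1_Y,h\rangle+m^3d^{-0.98}=O\big((md)^{2/3}d^{-0.66}+1\big)=O(d^{0.074}).\qedhere
\]
\end{proof}

\subsection{Links for almost every short walk}

Let $\mu_v=P^{12}(v,\cdot)$. For small $v$, let $Z(v)$ be the union of the balls $B_2(a)$ over all small $a\in N[v]$. For other $v$, let $Z(v)=\varnothing$. In the following definition, $C_0$ is a large absolute constant.

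\begin{definition}
A \emph{$\lambda$-link} for a walk $v_0v_1\dots v_k$ is a link between $\mu_{v_0}$ and $\mu_{v_k}$, with error $1/10$, whose load $g$ satisfies
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\|g\|_{1+2\theta}\le C_0$, $\ \|g\|_\infty\le\lambda^{1.01}d^{-3}$ and $\|g\|_*\le\lambda^{0.35}/d$;
\item $g(N[z])\le d^{-1/2}$ for every vertex $z$;
\item $g(B_2(a))\le d^{-0.01}$ for every small $a\in N[v_0]\cup N[v_1]$;
\item $g(Z(v_0)\cup Z(v_1))\le C_0$.
\end{enumerate}
\end{definition}

The next lemma is the main step of the proof. It uses the principle that a small entropy increment forces random walks from neighbouring states to overlap, which comes from the theory of harmonic functions~\cite{KV,BDKY}.

\begin{lemma}\label{lem:link}
There is an absolute constant $\lambda_0$ such that, for $\lambda_0\le\lambda\le d^{1.01}$ and $k\in\{1,2,3\}$, a stationary walk of length $k$ has a $\lambda$-link with probability at least $1-1/\lambda$.
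\end{lemma}

\begin{proof}
Put $A=10^9$, $L=10^{17}$, $\Lambda=\lambda^{0.002}$ and $\tau=\lambda^{-A}d^{-3}$. Suppose that the lemma fails. Let $\bv=v_0\dots v_k$ be a stationary walk conditioned to have no $\lambda$-link. We shall construct a $\lambda$-link for some outcome of $\bv$.

\medskip\noindent\textbf{Step 1: a Markov chain.}
Extend $\bv$ by $12$ random steps at each end. The law of the extended walk is at most $\lambda$ times that of a stationary walk. Reverse it with probability $1/2$, and call the result an \emph{arc}. The same bound holds for the law of an arc. Moreover, its last $12$ steps are simple random walk steps given the earlier ones.

Let $\sigma$ be the law of the first vertex of an arc. Define a Markov chain which moves from $w$ along an arc conditioned to start at $w$. It is reversible with respect to $\sigma$. Let $p_t$ be its $t$-step transition probabilities. By Lemma~\ref{lem:walk}, $p_1(w,z)=O(d^{-3})$.

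Call $w$ \emph{typical} if $\sigma(w)\ge\lambda^{-0.003}\pi(w)$. The other vertices have $\sigma$-measure at most $\lambda^{-0.003}$. For typical $w$, the law of an arc from $w$ is at most $\lambda^{1.003}$ times that of a simple random walk from $w$.

\medskip\noindent\textbf{Step 2: a partition.}
Let $V_0$ be the set of vertices of degree at most $\lambda^{A/10}d$ which, for each power of two $K\ge\lambda^{A/10}$, have at most $K^{-\gamma/4}d$ neighbours of degree at least $Kd$. We claim that $\pi(V\setminus V_0)\le\lambda^{-2}$. Choose a vertex according to $\pi$. By (P3) and Markov's inequality, the proportion of such neighbours exceeds $K^{-\gamma/2}$ with probability $O(K^{-\gamma/2})$. Its degree exceeds $K^{\gamma/4}d$ with probability $O(K^{-\gamma^2/4})$. Summing over $K$ proves the claim.

Apply Lemma~\ref{lem:transport} to $V_0$, with $\varepsilon=\lambda^{-2}$ and $r=d/(16\tau)$. An arc fails to lie inside a single part with probability $O(1/\lambda)$.

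\medskip\noindent\textbf{Step 3: overlap or growth.}
Let $X_0,\dots,X_L$ be the chain started from $\sigma$. For $1\le t\le L$ put
\[
H_t=-\log p_t(X_{L-t},X_L)\qquad\text{and}\qquad\bar H_t=\min\{H_t,\log(\Lambda/\tau)\}.
\]
Summing over the values of $X_L$ shows that $\bE\,e^{H_t-H_{t+1}}\le1$, and so $\bE(\bar H_t-\bar H_{t+1})^+\le1$. Also $\bar H_L-\bar H_1\le(A+1)\log\lambda$. We may therefore fix $1\le t<L$ with
\[
\bE(\bar H_{t+1}-\bar H_t)^+\le1+\frac{A+1}{L-1}\log\lambda\le10^{-4}\log\Lambda.
\]
Write $(w,w',Y)=(X_{L-t-1},X_{L-t},X_L)$. By Markov's inequality and Step~2, with probability at least $1-2\cdot10^{-4}$ these three vertices lie in one part, and
\begin{equation}\label{eq:alt}
p_t(w',Y)\le\tau\qquad\text{or}\qquad p_t(w',Y)\le\Lambda\,p_{t+1}(w,Y).
\end{equation}

Call a vertex $w$ in a part $U$ \emph{growing} if the restriction of $p_t(w,\cdot)$ to $\{Y\in U:p_t(w,Y)\le\tau\}$ has mass at least $1/4$. Say that $w$ and $w'$ \emph{overlap} if, in one of the two orders, the measure $\min\{p_t(w',\cdot),\Lambda p_{t+1}(w,\cdot)\}$ has mass at least $1/4$. By~\eqref{eq:alt}, except with probability $4\cdot10^{-4}$ the ends $w,w'$ of an arc lie in one part, and either they overlap or $w'$ is growing. By symmetry, with probability at least $0.999$ they either overlap, or are growing vertices of the same part.

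\medskip\noindent\textbf{Step 4: the link.}
For each growing $w$, normalize the restricted measure above. It is at most $4\tau\le\deg/r$, so Lemma~\ref{lem:transport} links it to $\pi_U$. Fix such a link, and denote its functions $g_j$ by $g_j^w$. For other $w$, put $g_j^w=0$.

Given $\bv$, let $w$ and $w'$ be the ends of its extension. They have laws $\mu_{v_0}$ and $\mu_{v_k}$.
\begin{itemize}
\item If they overlap, choose $Y$ from the normalized minimum. Run the chain from $w$ and from $w'$, for the appropriate numbers of steps, conditioned to end at $Y$.
\item Otherwise, if they are growing vertices of the same part $U$, compose their links through $\pi_U$. Run the chain for $t$ steps from $w$ and from $w'$, conditioned to end at the two ends of this composition.
\end{itemize}
Let $R_1$ be the vertex set of the arcs used, and let $R_2$ be the rest of the composed link, if there is one. Put $R=R_1\cup R_2$. If neither case applies, or if some arc used starts at an atypical vertex, put $R_1=R_2=\varnothing$.

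Given $w$ and $w'$, each of the two trajectories has law at most $4\Lambda$ times that of the unconditioned chain. So the error, averaged over $\bv$, is at most $0.001+8L\Lambda\lambda^{-0.003}+2\lambda^{-2}\le0.002$. It is therefore at most $1/10$, except for a set of $\bv$ of probability at most $0.02$. Let $g'$ and $g''$ be the loads of $R_1$ and $R_2$ given $\bv$.

\medskip\noindent\textbf{Step 5: the load of $R_1$.}
Clearly $\|g'\|_1=O(1)$. For a vertex $u$, take six random steps from $u$ and then follow up to $L$ arcs of the chain, stopping on reaching an atypical state. Let $h_u$ be the load of these arcs. Each arc is preceded by six simple random walk steps. So by Step~1, $h_u\le O(\lambda^{1.003})\rho P^6$ for some probability measure $\rho$.

Let $u$ and $u'$ be the vertices six steps from the two ends of the extension of $\bv$. Then
\begin{equation}\label{eq:dom}
g'\le4\Lambda\,\bE[h_u+h_{u'}\mid\bv].
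\end{equation}
Lemma~\ref{lem:walk} and~\eqref{eq:interp} now give
\[
\|g'\|_\infty=O(\lambda^{1.005}d^{-3}),\qquad\|g'\|_*=O(\lambda^{0.335}/d),\qquad g'(N[z])\le d^{-0.9}.
\]

Lemma~\ref{lem:walk} also shows that Lemma~\ref{lem:few} applies to $h_u$. Let $E_u$ be the resulting set of at most $d^{0.1}$ small vertices. In the extended walk, $v_0$ and $v_1$ are at least six steps from $u$. Comparing with a stationary walk, we see that $E_u$ meets $N[v_0]\cup N[v_1]$ with probability $O(\lambda d^{0.1}d^{-2})\le d^{-0.8}$. The same holds for $E_{u'}$. So, except for a set of $\bv$ of probability $o(1)$, these events have conditional probability at most $d^{-0.7}$. For such $\bv$, and every small $a\in N[v_0]\cup N[v_1]$, inequality~\eqref{eq:dom} gives
\[
g'(B_2(a))=O(\Lambda d^{-0.02})\le d^{-0.01}/2.
\]

\medskip\noindent\textbf{Step 6: the load of $R_2$.}
We have $g''\le\sum_j\bE[g_j^w+g_j^{w'}\mid\bv]$. Put $K_j=2^j\lambda^A$. By Lemma~\ref{lem:transport} and the degree bound on $V_0$,
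\[
g_j^w\le K_j^\theta\,\nu_jP,\qquad\|g_j^w\|_1\le K_j^\theta,\qquad\|g_j^w\|_\infty,\ \|\nu_j\|_\infty\le K_j^{-0.7}d^{-3}.
\]
Summing geometric series, we get $\|g''\|_{1+2\theta}=O(1)$, $\|g''\|_\infty=O(d^{-3})$ and $\|g''\|_*=O(1/d)$.

Let $S$ be either $N[z]$ for any $z$, or $B_2(a)$ for a small $a$. By~\eqref{eq:girth}, all but $O(d)$ vertices have at most one neighbour in $S$, so $g_j^w(S)=O(K_j^\theta/d)$. Also $|S|\le d^{202}$, so $g_j^w(S)\le K_j^{-0.7}d^{199}$. Using the first bound for $K_j\le d^{300}$ and the second otherwise gives $g''(S)\le d^{-0.9}$.

Finally, let $v\in\{v_0,v_1\}$. The set $Z(v)$ is covered by the closed neighbourhoods of $O(d^2)$ vertices of $B_2(v)$. Choose a power of two $K$ within a factor $2$ of $K_j^{1/2}$. The covering vertices of degree less than $Kd$ account for $O(Kd^3)$ vertices, and these have $g_j^w$-measure $O(K_j^{-0.2})$. On the other hand, a vertex of $V_0$ has degree less than $Kd$, and has at most $K^{-\gamma/4}d$ neighbours of degree at least $Kd$. In a stationary walk, given the end $w$, each of these neighbours lies in $B_2(v)$ with probability $O(1/d)$, by Lemma~\ref{lem:walk}. Since $g_j^w$ depends only on $w$ and is supported on $V_0$,
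\[
\bE\,g_j^w(Z(v))=O\big(K_j^{-0.2}+\lambda K_j^{\theta-\gamma/8}\big).
\]
The same holds for $w'$. Summing over $j$, we find that $g''(Z(v_0)\cup Z(v_1))\le1$, except for a set of $\bv$ of probability at most $0.01$.

Some outcome of $\bv$ avoids the exceptional sets in Steps 4, 5 and 6. For it we have constructed a $\lambda$-link, a contradiction.
\end{proof}

\subsection{Choosing routes which do not touch}

The next lemma is proved by reweighting, in the spirit of Johansson's colouring of triangle-free graphs (see~\cite{MR}). We use Freedman's inequality~\cite{F} in the following form. If a martingale has increments at most $b$, and its conditional variances sum to at most $v$, then it ever exceeds its initial value by $t$ with probability at most $\exp(-t^2/(2v+2bt))$.

\begin{lemma}\label{lem:select}
Fix $C$, and let $d$ be large in terms of $C$. Let $G'$ be an induced subgraph of $G$, and let $Q_1,\dots,Q_m$, where $m\le d^2$, be random subsets of $V(G')$ with loads $f_1,\dots,f_m$. Suppose that
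\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|f_i\|_{1+2\theta}\le C$ for all $i$;
\item $\sum_jf_j(z)\le d^{-0.05}$ and $f_i(N[z])\le d^{-0.05}$ for all $i$ and all $z\in V(G')$;
\item $\|\sum_{i\in I}f_i\|_*\le C|I|^{1/2}$ for all $I\subseteq[m]$.
\end{enumerate}
Then there are outcomes of $Q_1,\dots,Q_m$ which pairwise do not touch.
\end{lemma}

\begin{proof}
Here implicit constants may depend on $C$. Let $Y_i=\{z:f_i(z)\ge d^{-700}\}$ and $f_i'=1_{Y_i}f_i$. By (i),
\begin{equation}\label{eq:near}
\|f_i'\|_1\le d^{0.001},\qquad|Y_i|\le d^{701},\qquad\|f_i-f_i'\|_2\le d^{-300}.
\end{equation}
By Lemma~\ref{lem:incidence}, (ii) and (iii), we have $\sum_{i,j\in I}\langle f_i',f_j'\rangle=O(|I|)$ for every $I$. Repeatedly placing last an index with the smallest contribution, we may order the sets so that $\sum_{i<j}\langle f_i',f_j'\rangle\le C_1$ for all $j$, where $C_1=O(1)$.

Put $\ell=d^{0.002}$. An \emph{option} for $j$ is an outcome $S$ of $Q_j\cap Y_j$ with $|S|\le\ell$ and $\sum_{i<j}\langle f_i',1_S\rangle\le4C_1$. Let $\cP_j$ be the set of these options; options for different indices are regarded as distinct. By Markov's inequality, $\cP_j$ has probability at least $1/2$. Let $p$ be the conditional law on each $\cP_j$. There are $\exp(O(\ell\log d))$ options in total.

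Write $\Gamma^-(S)$ and $\Gamma^+(S)$ for the sets of options of earlier and of later indices which touch $S$. We have:
\begin{enumerate}[label=(\alph*)]
\item $p(\Gamma^-(S))\le8C_1$;
\item the options of any one index which touch $S$ have total weight at most $2\ell d^{-0.05}\le d^{-0.04}$;
\item if $\cX$ is a set of options with $p(\cX)=O(1)$, then $\sum_Sp(S)\,p(\cX\cap\Gamma^+(S))^2=O(d^{-0.01})$.
\end{enumerate}
Only (c) needs proof. Let $h(z)$ be the weight of the options in $\cX$ which contain $z$, so that $\|h\|_1=O(\ell)$ and $\|h\|_\infty\le2d^{-0.05}$. Two closed neighbourhoods share at most two vertices. So by inclusion--exclusion, at most $d^{0.015}$ vertices $z$ have $h(N[z])\ge d^{-0.012}$. By (ii), the options containing such a vertex contribute $O(d^{-0.035})$ to the sum in (c). Every other $S$ has $p(\cX\cap\Gamma^+(S))\le d^{-0.01}$. Finally, (a) gives
\[
\sum_Sp(S)\,p(\cX\cap\Gamma^+(S))=\sum_{S'\in\cX}p(S')\,p(\Gamma^-(S'))=O(1),
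\]
and (c) follows.

We now choose the options in order, maintaining weights $w_i$ with $w_0=p$. At step $i$, choose $S_i\in\cP_i$ with probability proportional to $w_{i-1}$, and then choose $Q_i$ from its law given $Q_i\cap Y_i=S_i$. For an option $S$ of a later index, let $q_i(S)$ be the probability, given the past, that $S_i$ touches $S$. Put
\[
w_i(S)=w_{i-1}(S)\,\frac{1[S_i\text{ does not touch }S]}{1-q_i(S)}.
\]
All other weights are left unchanged. We stop if one of the following conditions fails:
\begin{equation}\label{eq:inv}
w_i(\cP_j)\ge1/2\ \text{ for all }j,\qquad w_i(\Gamma^-(S))\le8C_1+1\ \text{ for all }S.
\end{equation}

Suppose that step $i$ is performed, and let $S$ be an option of a later index. The weights on $\cP_l$ do not change from step $l$ onwards, so
\[
\sum_{l\le i}q_l(S)\le2w_{i-1}(\Gamma^-(S))\le16C_1+2.
\]
By induction and (b), it follows that $q_i(S)=O(d^{-0.04})\le1/2$ and $w_i\le e^{32C_1+4}p$.

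Let $\cX$ be one of the sets in~\eqref{eq:inv}. Then $w_i(\cX)$ is a martingale. Its increment is $\bE D_i-D_i$, where the expectation is conditional on the past and
\[
D_i=\sum_{S\in\cX\cap\Gamma^+(S_i)}\frac{w_{i-1}(S)}{1-q_i(S)}=O\big(p(\cX\cap\Gamma^+(S_i))\big).
\]
By (c), the conditional variances sum to $O(d^{-0.01})$. The increments are at most $\bE D_i=O(d^{-0.04})$. If $\cX=\cP_j$, then by (b) they are also at least $-O(d^{-0.04})$. Freedman's inequality shows that each condition in~\eqref{eq:inv} ever fails with probability $\exp(-\Omega(d^{0.01}))$. So with probability $1-o(1)$ the process runs to the end, and then no two sets $S_i$ touch.

It remains to consider the vertices of $Q_i$ outside $Y_i$. Given the past, the law of $Q_i$ is at most a constant times its original law. By~\eqref{eq:near}, the probability that $Q_i\setminus Y_i$ touches $Q_j$, for $j\ne i$, is therefore
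\[
O(\langle f_i-f_i',f_j\rangle)=O\big(\Delta(G)\|f_i-f_i'\|_2\|f_j\|_2\big)=O(d^{-100}).
\]
A union bound completes the proof.
\end{proof}

\subsection{Finding induced subdivisions}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
The \emph{level} $\lambda(\bv)$ of a walk $\bv$ is the least power of two $\lambda\in[\lambda_0,d^{1.01}]$ for which $\bv$ has a $\lambda$-link. It is infinite if there is none. By Lemma~\ref{lem:link}, a stationary walk of length $1$, $2$ or $3$ has infinite level with probability at most $2d^{-1.01}$, and $\bE[\lambda(\bv)^{0.7}1_{\lambda(\bv)<\infty}]=O(1)$.

\medskip\noindent\textbf{The centres.}
Let $C_2$ be a large absolute constant. Call a walk $\bv$ with last vertex $a$ \emph{good} if
\[
d\le\deg a\le\kappa d\qquad\text{and}\qquad\sum_{s\in N(a)}\lambda(\bv s)^{0.7}\le C_2d.
\]
By (P2), the choice of $\kappa$ and Markov's inequality, a stationary walk of length $1$ or $2$ is good with probability at least $0.997$. Hence there is an edge $xy$ with the following properties. The walks $xy$ and $yx$ are good, and $\lambda(xy)\le C_2$. Moreover, $yxa$ is good for at least $90\%$ of the vertices $a\in N(x)$, and $xya$ is good for at least $90\%$ of the vertices $a\in N(y)$.

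Let $\cC$ be the set of these vertices $a$ other than $x$ and $y$, and let $\cC^+=\cC\cup\{x,y\}$. Then $1.8d-2\le|\cC|\le2\kappa d$. By the girth condition, $\bigcup_{a\in\cC^+}N[a]$ induces a tree $T_0$, which we root at the edge $xy$. Every vertex $s\ne x,y$ of $T_0$ has a parent $a(s)\in\cC^+$. If $s$ is on the side of $x$, take the $\lambda$-link for the tree path from $y$ to $s$, where $\lambda$ is the level of this path. It links $\mu_s$ to $\mu_y$. Do the symmetric thing on the side of $y$.

\medskip\noindent\textbf{The routes.}
Let $s,s'$ be distinct vertices of $T_0-\{x,y\}$. Compose their links, inserting the link for $xy$ if they are on different sides. This gives a link $R$ between $\mu_s$ and $\mu_{s'}$ with error $3/10$. Attach random walks $sz_1\dots z_{12}$ and $s'z_1'\dots z_{12}'$, conditioned to finish at its two ends. Each of these, taken alone, is a simple random walk. The \emph{route} from $s$ to $s'$ consists of $R$ and all the vertices $z_i,z_i'$.

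A vertex $a\in\cC^+\setminus\{s,s'\}$ \emph{blocks} the route if
\begin{itemize}
\item $B_2(a)$ meets $R$, or contains $z_i$ or $z_i'$ for some $i\ge2$; or
\item $z_1\in B_2(a)$ and $a\ne a(s)$; or $z_1'\in B_2(a)$ and $a\ne a(s')$.
\end{itemize}
By~\eqref{eq:girth}, a given $a$ blocks through one of the two walks with probability $O(1/d)$. By (L3), it blocks through $R$ with probability at most $3d^{-0.01}$. If $x$ and $y$ do not block, then every vertex of $R$ lies in at most two of the balls $B_2(a)$ with $a\in\cC$. These balls are contained in $Z(x)\cup Z(y)$.

Consequently, by (L4) and Markov's inequality, there is an absolute constant $C_3$ for which the following event $\mathcal E$ has probability at least $1/2$: the link succeeds, neither walk backtracks, $x$ and $y$ do not block, and at most $C_3$ vertices block.

\medskip\noindent\textbf{The branch vertices.}
Choose each vertex of $\cC$ independently with probability $2/3$. For fixed $s,s'$, consider the probability, over the route, that $\mathcal E$ holds and no blocking vertex is chosen. As a function of the chosen set, it has mean at least $3^{-C_3}/2$. Changing the status of $a$ changes it by at most $c_a=\Pr[\mathcal E\text{ holds and }a\text{ blocks}]$. We have $\sum_ac_a\le C_3$ and $c_a=O(d^{-0.01})$. By McDiarmid's inequality, it is at least $3^{-C_3}/4$ except with probability $\exp(-\Omega(d^{0.01}))$.

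There are $O(d^4)$ pairs $s,s'$. So we can fix a choice for which this holds for all pairs, and at least $d-1$ vertices are chosen. Let $W$ consist of $x$, $y$ and $d-1$ chosen vertices.

For each $a\in W$, select $d$ neighbours of $a$, including all its neighbours in $W$. The selected vertices outside $W$ are the \emph{terminals}. Together with $W$ they induce a tree $T$, in which they are leaves. Each $a\in W$ has as many terminals as it has non-neighbours in $W\setminus\{a\}$. So we can pair up the terminals in such a way that every non-adjacent pair in $W$ corresponds to exactly one pair of terminals.

If no vertex of $W$ blocks the route between terminals $s$ and $s'$, then the route avoids $T$, and its only neighbours in $T$ are $s$ and $s'$. Indeed, this is immediate for vertices at distance at least $3$ from $W$. As for $z_1$, it differs from $a(s)$ because $z_2\notin B_2(a(s))$. Hence $s$ is its only neighbour in $N[a(s)]$, and it is at distance at least $3$ from the rest of $W$. The same applies to $z_1'$.

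\medskip\noindent\textbf{Choosing the routes.}
For a terminal $s$, let $h_s(z)=\Pr[z_2=z\ne s]$. By the girth condition, $h_s\le16/d^2$. For distinct terminals $s,s'$ we have $\sum_zh_s(z)h_{s'}(z)=O(d^{-3})$. To see this, note that $z_2=z_2'\ne s$ requires either that $z_1=z_1'$, or that $sz_1z_2$ starts the unique path of length $3$ from $s$ to $z_1'$. Each has probability $O(d^{-2})$, and the step to $z_2'$ costs another factor $O(1/d)$. Hence every set $S$ of terminals satisfies
\begin{equation}\label{eq:second}
\Big\|\sum_{s\in S}h_s\Big\|_2^2=O(|S|/d).
\end{equation}
Call $z$ \emph{heavy} if $\sum_sh_s(z)>d^{-0.1}$. There are $O(d^{1.2})$ heavy vertices, and they have $h_s$-measure $O(d^{-0.8})$ for each $s$.

Let $Q_i$ be the route for the $i$th pair of terminals, conditioned on the event that $\mathcal E$ holds, no vertex of $W$ blocks, and $z_2,z_2'$ are not heavy. This event has probability $\Omega(1)$, so the conditioning multiplies loads by $O(1)$. We verify the hypotheses of Lemma~\ref{lem:select} in $G'=G-V(T)$.

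Condition (i) follows from (L1). The bound on $f_i(N[z])$ in (ii) follows from (L2) and~\eqref{eq:girth}. For the other two bounds, fix a set $I$ of pairs and split their total load into three parts.
\begin{itemize}
\item \emph{The vertices $z_1,z_1'$.} These are at distance at least $2$ from $x$ and $y$, so by~\eqref{eq:girth} each is adjacent to at most two terminals. This part is therefore $O(1/d)$ pointwise, and its squared $2$-norm is $O(|I|/d)$.
\item \emph{The vertices $z_2,z_2'$.} This part is $O(d^{-0.1})$ pointwise, and its squared $2$-norm is $O(|I|/d)$ by~\eqref{eq:second}.
\item \emph{The remaining vertices.} Let $\lambda_i\le d^{1.01}$ be the largest level used by the $i$th route. By goodness, $\sum_i\lambda_i^{0.7}=O(d^2)$. As the walks do not backtrack, each of $z_3,\dots,z_{12}$ and $z_3',\dots,z_{12}'$ has load $O(d^{-3})$. So by (L1), this part is $O(\sum_i\lambda_i^{1.01}d^{-3})=O(d^{-0.6})$ pointwise. By Cauchy--Schwarz, its $*$-norm is $O(\sum_{i\in I}\lambda_i^{0.35}/d)=O(|I|^{1/2})$.
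\end{itemize}
By~\eqref{eq:interp} and $|I|\le d^2$, the first two parts have $*$-norm $O(|I|^{2/3}d^{-1/3})=O(|I|^{1/2})$. Thus (ii) and (iii) hold.

Lemma~\ref{lem:select} now gives routes which pairwise do not touch. Join each pair of terminals by a shortest path through its route. These paths and $T$ form an induced subdivision of $K_{d+1}$ with branch set $W$.
\end{proof}

\section{Proofs of the two main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce}, a counterexample would have an induced subgraph satisfying (P1)--(P3). This contradicts Proposition~\ref{prop:regular}.
\end{proof}

The lower bounds in~\cite{HMMS} use the fact that an induced subdivision contains a large independent set. Our examples are bipartite, so we show instead that a subdivision would give two large sets, one on each side, with few edges between them.

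\begin{proof}[Proof of Theorem~\ref{thm:six}]
Choose a prime $q\in[d,2d]$ and a set $X\subseteq\mathbb F_q$ of size $d$. Let $G_0$ be the incidence graph between the points of $X\times\mathbb F_q$ and the lines with slope in $X$. It is $d$-regular, bipartite and $C_4$-free. Put $m=\lceil2q^{3/2}\rceil$. By the standard eigenvalue bound for points and lines (see~\cite{V}), any $m$ points and $m$ lines span at least $m^2/q-m\sqrt q\ge m^2/(2q)$ edges of $G_0$.

Form $G$ by replacing each vertex with two copies, and each edge with one of the two perfect matchings between the copies of its ends, chosen independently at random. Then $G$ is $d$-regular, bipartite and $C_4$-free. It has $O(d^2)$ vertices, so its girth is $6$ by the Moore bound. We claim that with high probability:
\begin{enumerate}[label=(\alph*)]
\item for every set $W$ of $h$ vertices, at most $0.6\binom h2$ vertices have two neighbours in $W$;
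\item any two sets of $2m$ vertices on opposite sides span more than $4m$ edges.
\end{enumerate}

For (a), each pair of vertices has a common neighbour with probability at most $1/2$, so the expected count is at most $\frac12\binom h2$. The contribution of either side is a sum of at most $\binom h2$ independent variables with values in $[0,2]$, one for each relevant vertex of $G_0$. By Hoeffding's inequality, (a) fails for $W$ with probability $\exp(-\Omega(h^2))$. There are $\exp(O(h\log d))$ choices of $W$.

For (b), pass to subsets of size $m$ which contain at most one copy of each vertex. Each of the at least $m^2/(2q)$ corresponding edges of $G_0$ gives an edge between these subsets independently with probability $1/2$. By Chernoff's bound, there are at most $4m$ such edges with probability $\exp(-\Omega(m^2/q))$. There are $\exp(O(m\log q))$ choices, and $m/q\ge\sqrt q$.

Now suppose that $G$ satisfies (a) and (b), and contains an induced subdivision of $K_h$. Since $G$ is $C_4$-free, only $O(h^{3/2})$ of its paths have length $1$. By (a), at most $0.6\binom h2$ have length $2$. So at least $h^2/8\ge2m$ of them have internal vertices on both sides of $G$. Choose $2m$ internal vertices on each side. They have degree $2$ in the subdivision, which is induced, so they span at most $4m$ edges. This contradicts (b).
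\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proof needs $d$ to be very large. It would be interesting to know whether Theorem~\ref{thm:main} holds for every $d$.

Theorem~\ref{thm:six} says nothing about subdivisions which need not be induced, and we have not settled Mader's question~\cite{M99} for girth $5$ or $6$. A double star is still a valid set of branch vertices there. However, the graph may have only $O(d^2)$ vertices, so the number of vertices used by the paths must be controlled up to the leading constant. Lemma~\ref{lem:select} is what frees us from this requirement at girth $7$.

Finally, for girth $5$ or $6$ the order of the largest induced clique subdivision that can be guaranteed lies between $d^{1/2-o(1)}$, by~\cite{HMMS}, and $O(d^{3/4})$. Determining its exponent remains open.

\begin{thebibliography}{99}\small
\bibitem{BLS} J. Balogh, H. Liu and M. Sharifzadeh, Subdivisions of a large clique in $C_6$-free graphs, \emph{J. Combin. Theory Ser. B} 112 (2015).
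\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} 43 (2015).
\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998).
\bibitem{CS} D. de Caen and L. A. Sz\'ekely, The maximum size of 4- and 6-cycle free bipartite graphs on $m,n$ vertices, in \emph{Sets, Graphs and Numbers}, North-Holland, 1992.
\bibitem{F} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{GH} A. Gir\~ao and Z. Hunter, Induced subdivisions of $K_{d+1}$ in graphs of high girth, arXiv:2603.09521.
\bibitem{HMMS} Z. Hunter, A. Milojevi\'c, P. Morawski and B. Sudakov, Nearly tight bounds for induced subdivisions, arXiv:2607.06444.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).
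\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{KW} P. Kuang and Y. Wang, Induced subdivisions in graphs of large girth, arXiv:2605.17218.
\bibitem{KO02} D. K\"uhn and D. Osthus, Topological minors in graphs of large girth, \emph{J. Combin. Theory Ser. B} 86 (2002).
\bibitem{KO04} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004).
\bibitem{KO06} D. K\"uhn and D. Osthus, Improved bounds for topological cliques in graphs of large girth, \emph{SIAM J. Discrete Math.} 20 (2006).
\bibitem{LM} H. Liu and R. Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017).
\bibitem{M67} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967).
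\bibitem{M98} W. Mader, Topological subgraphs in graphs of large girth, \emph{Combinatorica} 18 (1998).
\bibitem{M99} W. Mader, An extremal problem for subdivisions of $K_5^-$, \emph{J. Graph Theory} 30 (1999).
\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{OOW} P. Ossona de Mendez, S. Oum and D. R. Wood, Defective colouring of graphs excluding a subgraph or minor, \emph{Combinatorica} 39 (2019).
\bibitem{V} L. A. Vinh, The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields, \emph{European J. Combin.} 32 (2011).
\end{thebibliography}

\end{document}
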